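\documentclass[10pt,reqno]{amsproc}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{recall}[thm]{Recall}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\sS}{s\mathcal{S}}
\newcommand{\RexP}{\mathbf{Rex}_*}
\newcommand{\Pst}{\mathbf{Pst}}
\newcommand{\Tors}{\mathbf{Tors}}
\newcommand{\Sb}{S_\bullet}
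\newcommand{\tS}{\widetilde{S}_\bullet}

\title[Verdier Spaces]{Verdier Spaces\\ Maps and Twisted Forms of the Waldhausen Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all maps between the Waldhausen constructions of two stable $\infty$-categories, regarded as $2$-Segal spaces. The functor $\Sb$ is not fully faithful, and algebraic $K$-theory measures its failure exactly: a simplicial map $\Sb C\to\Sb D$ is the same thing as an exact functor $C\to D$ equipped with an action of the group $K(C)$. We then classify the $2$-Segal spaces whose slices are $\infty$-categories with zero objects and finite coproducts. They are the Waldhausen constructions of local systems of prestable $\infty$-categories, twisted by $K$-theory torsors. As a corollary, stable $\infty$-categories are equivalent to pointed, weakly contractible simplicial spaces satisfying coherent forms of Verdier's axioms, and under this equivalence $K$-theory becomes the space of vertices.
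\end{abstract}

\maketitle
\tableofcontents

\section{Background and Overview}

The study of a derived category through its exact triangles goes back to Verdier~\cite{Verdier}. His axioms ask that morphisms have cones, that triangles can be rotated, and that the cones of a composable pair fit into an octahedron. Beilinson, Bernstein and Deligne~\cite[1.1.14]{BBD} remarked that longer strings of morphisms give higher dimensional diagrams of the same kind. In Waldhausen's work~\cite{Waldhausen} these diagrams are kept coherent and assembled into a single simplicial space $\Sb C$. Its edges are the objects of $C$, its $2$-simplices are the cofibre sequences and its $3$-simplices are the octahedra. The loop space of its realisation is the algebraic $K$-theory space $K(C)$.

Dyckerhoff and Kapranov~\cite{DK}, and independently G\'alvez-Carrillo, Kock and Tonks~\cite{GKT}, made $\Sb C$ an object of study in its own right. They showed that for a stable $\infty$-category $C$ it is a \emph{$2$-Segal space}, and that this property accounts for the associativity of Hall algebras. Bergner, Osorno, Ozornova, Rovelli and Scheimbauer~\cite{BOORS1} then proved that a generalised Waldhausen construction is an equivalence from augmented stable double Segal spaces to $2$-Segal spaces. They also showed~\cite{BOORS2} that the usual construction factors through theirs, by way of the double category of bicartesian squares in $C$.

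That comparison leaves two problems open, and we know of no earlier solution to either. The first is to decide whether $\Sb$ embeds stable $\infty$-categories fully faithfully in $2$-Segal spaces and, if it does not, to find the missing maps. The slice of $\Sb C$ under its unique vertex is $C$, so the space of exact functors $C\to D$ is a retract of the space of maps $\Sb C\to\Sb D$. However, a simplicial map acts separately on the first and second arrows of a cofibre sequence, and it is not evident that these two actions should agree, or that either should be additive. The results of~\cite{BOORS1,BOORS2} restate such a map as a double functor without determining it. The second problem is the corresponding one for objects: to find all $2$-Segal spaces whose slices are stable $\infty$-categories.

We solve both problems here, and $K$-theory appears in both answers. For the first, theorem~\ref{maps.thm} gives an equivalence
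\[
\Map(\Sb C,\Sb D)\;\simeq\;\Map\bigl(BK(C),\,\Fun^{\mathrm{ex}}(C,D)^{\simeq}\bigr)
\]
under which the maps induced by exact functors are the constant ones. Non-constant maps exist already for perfect complexes over $\mathbb{Q}$, where they arise from $K_0$ and also from higher $K$-groups. The formula holds more generally when $C$ is any pointed $\infty$-category with finite colimits and $D$ is prestable.

For the second problem we assume much less than stability. We call a $2$-Segal space a \emph{Verdier space} if its slices under vertices are $\infty$-categories with zero objects and finite coproducts. This definition asks for no universal property of cones and no additive inverses. Nevertheless the slices are prestable, and theorem~\ref{class.thm} shows that a weakly contractible Verdier space amounts precisely to a prestable $\infty$-category $C$ together with a $K(C)$-torsor. Arbitrary Verdier spaces are families of these. Choosing a vertex trivialises the torsor, so the fibre of $\Sb C\to|\Sb C|$, regarded as a pointed simplicial space, does depend fully faithfully on $C$. The twisting is essential even when there is only one vertex: example~\ref{klein.eg} has the same slices as some $\Sb C$, but is not the Waldhausen construction of any Waldhausen category.

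Section~\ref{intro.sec} introduces Verdier spaces and writes any simplicial space as the colimit of its slices under all of its simplices. Section~\ref{exact.sec} studies those maps into $\Sb D$ which are right exact on slices. There we use rotation of triangles to show that such maps form a local system on the realisation of their source. Section~\ref{maps.sec} proves that exactness is automatic when $D$ is prestable, and deduces the formula above. Section~\ref{class.sec} contains the classification. The general results on $\infty$-categories that we need are stated in the appendix.

\section{Introducing Verdier Spaces}\label{intro.sec}

In this section we fix our notation for slices, recall the Waldhausen construction, and define the two classes of simplicial spaces with which we shall work.

\subsection{Slices of Simplicial Spaces}

\begin{notation}[categories and simplicial spaces]
From now on \emph{category} means $\infty$-category, and the categories $A$, $C$, $D$ below are small. We write $\Spc$ for the category of spaces and $\sS=\Fun(\Delta\op,\Spc)$ for that of simplicial spaces. Categories are identified with complete Segal spaces, and spaces with constant simplicial spaces. The colimit of a simplicial space $X$ is denoted $|X|$, and $X$ is \emph{weakly contractible} if $|X|$ is contractible.

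A simplicial operator $\alpha\colon[m]\to[l]$ carries a simplex $\tau\in X_l$ to $\tau\alpha\in X_m$. We write $\tau_i$ for the vertices of $\tau$ and $\tau_{ij}$ ($i\le j$) for its edges. The simplices of $X$ are the objects of its category of elements $\el X$, whose morphisms have the form $\tau\to\tau\alpha$ (recollection~\ref{elements.rec}). A map of simplicial spaces is \emph{cartesian} if all of its naturality squares are pullbacks.

A functor is \emph{right exact} if it preserves finite colimits, and $\Rex(A,D)$ denotes the \emph{space} of right exact functors $A\to D$. We let $\RexP$ be the category of pointed categories with finite colimits and right exact functors. Its full subcategory of prestable categories (recollection~\ref{prestable.rec}) is denoted $\Pst$.
\end{notation}

\begin{notation}[cofibres]\label{cofibre.not}
For an object $W$ of $C\in\RexP$ we shall use three functors
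\[
U,Q\colon C_{W/}\to C,\qquad j\colon C\to C_{W/}.
\]
Here $U$ is the forgetful functor, which preserves and reflects pushouts, and $jE=W\vee E$ is its left adjoint. The functor $Q$ takes cofibres. It is right exact, it receives a natural transformation $U\to Q$, and $Qj\simeq\id$. If $jE\to a$ is adjoint to $g\colon E\to Ua$ then its image under $Q$ is the composite of $g$ with $Ua\to Qa$.

The category $C_{W/}$ has a terminal object $T=(W\to0)$, and $QT=\Sigma W$. Under the equivalence $(C_{W/})_{T/}\simeq C$, the coproduct inclusion $T\to a\sqcup T$ corresponds to the object $Qa$.
\end{notation}

\begin{defn}[slices]\label{slice.defn}
The \emph{slice} of $X\in\sS$ under a simplex $\tau\in X_l$ is the simplicial space
\[
(X_{\tau/})_k=X([l]\star[k])\times_{X_l}\{\tau\},
\]
where $\star$ denotes ordinal sum. The slice $X_{/\tau}$ over $\tau$ is defined dually. Restriction to $[k]$ gives a \emph{projection} $p\colon X_{\tau/}\to X$.

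For each $k$ the simplicial space $[l]\mapsto X([l]\star[k])$ lies over $X$, naturally in $k$. Taking fibres therefore makes $\tau\mapsto X_{\tau/}$ into a functor $\el X\to\sS_{/X}$. We call its values on morphisms \emph{transition maps}. For an edge $W\colon x\to y$, the transition map to the last vertex is denoted
\[
q_W\colon X_{W/}\to X_{y/}.
\]
A map $f\colon X\to Y$ induces maps $f_\tau\colon X_{\tau/}\to Y_{f\tau/}$ which commute with projections and transition maps. If $f$ is cartesian then these are equivalences, as are the induced maps of slices over simplices.
\end{defn}

\begin{obs}[iterated slices]\label{iterated.obs}
The slices of a category are its usual undercategories. In general an $l$-simplex $\tau$ of $X$ with $l\ge1$ may be read as an $(l-1)$-simplex of $C=X_{\tau_0/}$, and $X_{\tau/}$ is the slice of $C$ under that simplex. So if $C$ is a category then $X_{\tau/}\simeq C_{W/}$ with $W=\tau_{0l}$, and the transition map $X_{\tau/}\to X_{\tau_0/}$ is the forgetful functor.

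Similarly, a vertex of $X_{\tau/}$ is an $(l+1)$-simplex $\tau'$ of $X$, and the slice of $X_{\tau/}$ under it is $X_{\tau'/}$. The map which $p$ induces on this slice is the transition map to the last vertex of $\tau'$.
\end{obs}

The next lemma is a form of the unitality of $2$-Segal spaces, which was also proved by a retract argument in~\cite{FGKPW}.

\begin{lemma}[degenerate edges are initial]\label{initial.lem}
Suppose that $X_{x/}$ is a category and let $e$ be the degenerate edge at $x$. Then $e$ is an initial object of $X_{x/}$, and both transition maps $X_{e/}\to X_{x/}$ are equivalences.
\end{lemma}

\begin{proof}
These two maps have a common section $s$, the transition map of the degeneracy operator, which carries $e$ to $\id_e$. One of them is the forgetful functor, that is, the left fibration classified by $\Map(e,-)$. So $s$ gives a transformation $\ast\to\Map(e,-)$ for which the composite $\Map(e,-)\to\ast\to\Map(e,-)$ fixes $\id_e$. By Yoneda's lemma this composite is homotopic to the identity, and hence $e$ is initial. It follows that the forgetful functor is an equivalence, and therefore so are $s$ and $q_e$.
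\end{proof}

We shall also need a standard property of Illusie's total d\'ecalage~\cite{Illusie}.

\begin{lemma}[resolution by slices]\label{resolution.lem}
For every simplicial space $X$, the projections induce an equivalence $\colim_{\tau\in\el X}X_{\tau/}\to X$.
\end{lemma}

\begin{proof}
By recollection~\ref{elements.rec}, in degree $k$ this is the map from the realisation of $[l]\mapsto X([l]\star[k])$ to its augmentation $X_k$. Write $[l]\star[k]=([l]\star[0])\star[k-1]$. This expression is functorial in all monotone maps of the ordinals $[l]\star[0]$ ($l\ge-1$) that preserve the greatest element. Our augmented simplicial space is therefore split, and so it is a colimit diagram.
\end{proof}

\subsection{The Waldhausen Construction}

\begin{recall}[the simplicial space $\Sb C$]\label{waldhausen.rec}
For $C\in\RexP$, let $S_nC$ be the space of diagrams $(a_{ij})_{0\le i\le j\le n}$ in $C$ in which each $a_{ii}$ is zero and each $a_{ij}\to a_{ik}\to a_{jk}$ is a cofibre sequence, by means of the square through $a_{jj}$. These spaces form a simplicial space $\Sb C$, functorially in $C$. The space $S_0C$ is contractible, and we write $\ast$ for its point. By definition $K(C)=\Omega|\Sb C|$, so the connected space $|\Sb C|$ is the classifying space $BK(C)$ and its points may be regarded as $K(C)$-torsors.

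Restriction to the first row $a_{01}\to\dots\to a_{0n}$ is a natural equivalence $(\Sb C)_{\ast/}\simeq C$ \cite[lemma~1.2.2.4]{HA}. With this identification the projection becomes a map
\[
\pi=\pi_C\colon C\to\Sb C,
\]
natural in $C$. The second row of a simplex is the cofibre of the map from $a_{01}$ into the first row. So for an edge $W$ of $\Sb C$ the transition map $q_W$ is the cofibre functor $Q\colon C_{W/}\to C$. By observation~\ref{iterated.obs} it follows that, for any functor $G\colon A\to C$ and any object $a\in A$, the functor $(\pi G)_a\colon A_{a/}\to C$ is given by
\begin{equation}\label{slice.eq}
(\pi G)_a(a\to b)=\cofib(Ga\to Gb).
\end{equation}
\end{recall}

\begin{defn}[locally right exact simplicial spaces]
A simplicial space $X$ is \emph{locally right exact} if $X_{x/}$ is a pointed category with finite colimits for every vertex $x$, and $q_W$ is right exact for every edge $W$.
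\end{defn}

\begin{lemma}\label{transition.lem}
If $X$ is locally right exact then every $X_{\tau/}$ is a category with finite colimits and every transition map preserves pushouts.
\end{lemma}

\begin{proof}
Observation~\ref{iterated.obs} gives the first claim, and shows that the transition map from any simplex to its first vertex preserves and reflects pushouts. So the transition map of $\tau\to\tau\alpha$ preserves pushouts if that of $\tau\to\tau_i$ does, where $i=\alpha(0)$. This settles all operators with $\alpha(0)=0$. In general $\tau\to\tau_i$ factors as $\tau\to\tau_{0i}\to\tau_i$. The first factor is of the kind just treated, and the second has transition map $q_{\tau_{0i}}$.
\end{proof}

\subsection{Verdier Spaces}

\begin{recall}[$2$-Segal spaces]\label{segal.rec}
By the path space criterion (\cite[theorem~6.3.2]{DK}, \cite[theorem~4.10]{GKT}), $X$ is $2$-Segal if and only if $X_{x/}$ and $X_{/x}$ are Segal spaces for all vertices $x$. The condition on the slices $X_{/x}$ says that
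\[
X_n\to X_{\{0,1,n\}}\times_{X_{\{1,n\}}}X_{\{1,\dots,n\}}
\]
is an equivalence for all $n\ge3$. Taking fibres over the edge $01$, we see that this holds precisely when every $q_W$ is a \emph{right fibration}, meaning that its naturality squares for the last vertex operators are pullbacks.
\end{recall}

\begin{defn}[Verdier spaces]
A \emph{Verdier space} is a $2$-Segal space $X$ such that each $X_{x/}$ is a category with a zero object and binary coproducts. It is \emph{stable} if every edge occurs as the edge $12$ of a $2$-simplex whose edge $02$ is degenerate.
\end{defn}

\begin{obs}[comparison with Verdier's axioms]\label{axioms.obs}
The $2$-Segal condition is a coherent octahedral axiom. By lemma~\ref{initial.lem}, zero objects exist precisely when each edge $W$ extends, in a contractible space of ways, to a $2$-simplex with edge $01$ equal to $W$ and with degenerate edge $02$. In $\Sb C$ this simplex is $W\to0\to\Sigma W$, so we have here a rotation axiom. Stability asks for rotation in the other direction. Completing an edge to a triangle with a prescribed long edge is also how rotation is expressed in the study of Frobenius structures on simplicial sets; see Contreras, Mehta and Stern~\cite{CMS} and Lachman~\cite{Lachman}.
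\end{obs}

\begin{lemma}\label{verdier.rex.lem}
Every Verdier space is locally right exact.
\end{lemma}

\begin{proof}
Let $W\colon x\to y$ be an edge. The functor $q_W\colon(X_{x/})_{W/}\to X_{y/}$ is a right fibration, so it induces equivalences on overcategories. Its domain has a terminal object $T=(W\to0)$. Writing $W'=q_WT$, we may therefore identify $q_W$ with the forgetful functor $(X_{y/})_{/W'}\to X_{y/}$, which creates colimits.

In particular $(X_{x/})_{W/}$ has binary coproducts, and these are pushouts under $W$ in $X_{x/}$. As $x$ and $W$ were arbitrary, every slice under a vertex has finite colimits. The same identification now shows that $q_W$ is right exact.
\end{proof}

\begin{eg}[twisted Waldhausen constructions]\label{twisted.eg}
Recollection~\ref{waldhausen.rec} shows that $\Sb C$ is locally right exact for every $C\in\RexP$. If $C$ is prestable then $\Sb C$ is $2$-Segal (cf.\ \cite[section~7.3]{DK}), and thus a Verdier space. Indeed, in a stable category the functor $C_{W/}\to C_{/\Sigma W}$ which sends $a$ to $Qa\to QT$ is an equivalence. It restricts to an equivalence for any full subcategory closed under finite colimits and extensions. So $Q$ is a right fibration and recollection~\ref{segal.rec} applies.

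For $C\in\RexP$ and a point $t\in|\Sb C|$ we define
\[
\Sb(C,t)=\Sb C\times_{|\Sb C|}\{t\},\qquad \tS C=\Sb(C,\ast).
\]
These are weakly contractible by recollection~\ref{descent.rec}. The projection $u_t\colon\Sb(C,t)\to\Sb C$ is cartesian, so it induces equivalences on all slices. Hence $\Sb(C,t)$ is locally right exact, and it is a Verdier space when $C$ is prestable. The space of vertices of $\tS C$ is $K(C)$, which we point by the constant loop.
\end{eg}

\section{Exact Maps and Rotation}\label{exact.sec}

Throughout this section $D$ is an arbitrary object of $\RexP$. We compute the maps into $\Sb D$ that are right exact on slices, first when their source is a category and then when it is a weakly contractible locally right exact simplicial space.

\subsection{Exact Maps out of a Category}

\begin{defn}[exact maps]\label{exact.defn}
Let $X$ be a simplicial space whose slices under vertices are categories with finite colimits. A map $f\colon X\to\Sb D$ is \emph{exact} if each functor $f_x\colon X_{x/}\to D$ is right exact. The exact maps form a union of components $\Ex(X,D)\subseteq\Map(X,\Sb D)$.

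Any map $h\colon X'\to X$ of such simplicial spaces preserves the initial objects of slices, by lemma~\ref{initial.lem}. So composition with $h$ preserves exactness provided that each $h_{x'}$ preserves pushouts. This applies to any pushout preserving functor between categories with finite colimits. By observation~\ref{iterated.obs} and lemma~\ref{transition.lem}, it also applies to the projections $X_{\tau/}\to X$ of a locally right exact $X$.
\end{defn}

\begin{lemma}[primitives]\label{primitive.lem}
Let $A$ be a category with finite colimits and initial object $\emptyset$. Then $F\mapsto\pi F$ is an equivalence $\Rex(A,D)\to\Ex(A,D)$. Its inverse carries $g$ to the functor $g_\emptyset\colon A\simeq A_{\emptyset/}\to D$.
\end{lemma}

\begin{proof}
Let $R$ be the endofunctor of pointed simplicial spaces which sends $(Z,z)$ to $Z_{z/}$, pointed by the degenerate edge. The projections form a natural transformation $p\colon R\to\id$. Take $Z=\Sb D$ and point $A$ by $\emptyset$. Then $p_A$ is an equivalence, and so are $p_{RZ}$ and $R(p_Z)$ by lemma~\ref{initial.lem}. Consider the maps of pointed mapping spaces
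\[
\Map_*(A,RZ)\xrightarrow{\,p_Z\,}\Map_*(A,Z)\xrightarrow{\,R\,}\Map_*(RA,RZ)\xrightarrow{\,p_Z\,}\Map_*(RA,Z).
\]
The composite of the last two is restriction along $p_A$, which is an equivalence. The composite of the first two is $R\colon\Map_*(A,RZ)\to\Map_*(RA,RRZ)$ followed by composition with the equivalence $R(p_Z)$. This instance of $R$ is an equivalence, because following it by composition with $p_{RZ}$ gives restriction along $p_A$. By the $2$-of-$6$ property all three displayed maps are equivalences.

The space $S_0D$ and the space of zero objects of $D$ are contractible. So we have shown that $F\mapsto\pi F$ identifies the space of functors $F\colon A\to D$ with $F\emptyset\simeq0$ with the whole of $\Map(A,\Sb D)$. Finally, formula~\eqref{slice.eq} shows that $(\pi F)_\emptyset\simeq F$, and that every $(\pi F)_a$ is right exact if $F$ is.
\end{proof}

\begin{lemma}\label{forget.lem}
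For any object $W$ of $C\in\RexP$, composition with $U$ is an equivalence $\Ex(C,D)\to\Ex(C_{W/},D)$.
\end{lemma}

\begin{proof}
The map $\pi_CU$ is exact, and by~\eqref{slice.eq} it induces $Q$ on the slice under the initial object. So $\pi_CU\simeq\pi_CQ$ by lemma~\ref{primitive.lem}. Since $\pi$ is natural we obtain equivalences
\[
\pi_DFU\simeq(\Sb F)\pi_CU\simeq(\Sb F)\pi_CQ\simeq\pi_DFQ,
\]
natural in $F\in\Rex(C,D)$. Thus lemma~\ref{primitive.lem} identifies our map with restriction along $Q$ from $\Rex(C,D)$ to $\Rex(C_{W/},D)$. That is an equivalence by lemma~\ref{reflection.lem}.
\end{proof}

\subsection{The Local System of Exact Maps}

\begin{lemma}[rotation lemma]\label{rotation.lem}
Let $X$ be locally right exact, and let $M$ be a functor from $\el X$ to any category which inverts all morphisms $\tau\to\tau_0$. Then $M$ inverts every morphism.
\end{lemma}

\begin{proof}
We work in the homotopy category of the target. For an edge $W$ of $X$ put
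\[
W_!=M(W\to W_1)\circ M(W\to W_0)^{-1}.
\]
For any simplex $\tau$ and $i\le j$, factoring through $\tau_{ij}$ gives
\begin{equation}\label{transport.eq}
M(\tau\to\tau_j)=(\tau_{ij})_!\circ M(\tau\to\tau_i).
\end{equation}
When $\tau$ is a vertex this shows that $W_!$ is invertible for degenerate $W$. When $\tau$ is a $2$-simplex it shows that $(\tau_{02})_!=(\tau_{12})_!(\tau_{01})_!$.

Every edge $W\colon x\to y$ maps to the zero object of $X_{x/}$, which is the degenerate edge by lemma~\ref{initial.lem}. This morphism is a $2$-simplex of $X$, and if $W'$ is its edge $12$ then $W'_!W_!$ is invertible. Repeating the argument, we find an edge $W''$ for which $W''_!W'_!$ is invertible. So $W_!$ is invertible by the $2$-of-$6$ property. Now~\eqref{transport.eq} with $i=0$ shows that $M$ inverts every $\tau\to\tau_j$, and the $2$-of-$3$ property shows that it inverts every $\tau\to\tau\alpha$.
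\end{proof}

\begin{cor}\label{constant.cor}
If $X$ is locally right exact then:
\begin{enumerate}
\item[(a)] the functor $\tau\mapsto\Ex(X_{\tau/},D)$ inverts every morphism of $\el X$;
\item[(b)] for each edge $W\colon x\to y$ there is an equivalence $G_W\colon X_{x/}\to X_{y/}$ with $q_W\simeq G_WQ$.
\end{enumerate}
\end{cor}

\begin{proof}
By lemma~\ref{transition.lem} the spaces in (a) form a subfunctor of $\tau\mapsto\Map(X_{\tau/},\Sb D)$. It inverts the morphisms $\tau\to\tau_0$ by observation~\ref{iterated.obs} and lemma~\ref{forget.lem}. So the rotation lemma applies, with target $\Spc\op$.

For (b), lemma~\ref{reflection.lem} gives a right exact functor $G_W$ with $q_W\simeq G_WQ$. It also shows that $Q$ induces an equivalence on $\Rex(-,D)$. By (a) and lemma~\ref{primitive.lem} the same is true of $q_W$, and hence of $G_W$. This holds for all $D\in\RexP$, so $G_W$ is an equivalence by Yoneda's lemma.
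\end{proof}

\begin{thm}\label{exact.thm}
Let $X$ be locally right exact and weakly contractible, and let $x$ be any vertex of $X$. Then $f\mapsto f_x$ is an equivalence $\Ex(X,D)\to\Rex(X_{x/},D)$.
\end{thm}

\begin{proof}
By lemma~\ref{resolution.lem}, the space $\Map(X,\Sb D)$ is the limit of the spaces $\Map(X_{\tau/},\Sb D)$. The restriction of an exact map to each $X_{\tau/}$ is exact, as noted in definition~\ref{exact.defn}. Conversely, the restriction of a map $f$ to $X_{y/}$ is $\pi f_y$, so $f$ is exact if all of its restrictions are. Therefore
\[
\Ex(X,D)\simeq\lim_{\tau\in(\el X)\op}\Ex(X_{\tau/},D).
\]
By corollary~\ref{constant.cor} this is the limit of a diagram of equivalences, and its indexing category is weakly contractible because $X$ is. So the projection to $\Ex(X_{x/},D)$ is an equivalence. This projection is $f\mapsto\pi f_x$, and lemma~\ref{primitive.lem} completes the proof.
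\end{proof}

\section{Maps of Waldhausen Constructions}\label{maps.sec}

We now show that the exactness hypothesis of the last section is automatic when the target is prestable, and solve the first of our two problems.

\subsection{Exactness is Automatic}

In the following lemma the given equivalences are not assumed to be related to the canonical comparison maps.

\begin{lemma}\label{automatic.lem}
Let $C\in\RexP$, let $D$ be stable and let $F\colon C\to D$ preserve zero objects. Suppose that for each $W\in C$ the functor
\[
F_W\colon C_{W/}\to D,\qquad a\mapsto\cofib(FW\to FUa)
\]
is equivalent to $H_WQ$ for some functor $H_W\colon C\to D$. Then $F$ is right exact.
\end{lemma}

\begin{proof}
Fix $W$. Applying $F$ to the square which defines $Q$ gives a comparison transformation $c\colon F_W\to FQ$. We show that it is invertible in two steps.

\smallskip\noindent\textbf{step (i)} \emph{The transformation $c$ is invertible at each object $jE$, and $F$ preserves finite coproducts.}

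Let $i\colon E\to W\vee E$ and $r\colon W\vee E\to E$ be the inclusion and the collapse map. Let $\rho\colon F(W\vee E)\to F_W(jE)$ be the map to the cofibre, so that $c\rho\simeq F(r)$. Consider the morphisms
\[
\alpha,\beta\colon j(W\vee E)\to jE
\]
of $C_{W/}$ which are adjoint to the endomorphisms $\id$ and $ir$ of $W\vee E=UjE$. By notation~\ref{cofibre.not} we have $Q\alpha\simeq r\simeq rir\simeq Q\beta$. Since $F_W$ factors through $Q$, it follows that $F_W\alpha\simeq F_W\beta$. Precompose both sides with the map
\[
F(W\vee E)\to FUj(W\vee E)\to F_Wj(W\vee E)
\]
given by the unit of $j\dashv U$. The result is
\[
\rho\simeq\rho F(i)F(r)\simeq\rho F(i)\,c\rho.
\]
Now $FW\to F(W\vee E)$ has a retraction and $D$ is stable, so $\rho$ has a section. We may thus cancel it to obtain $\rho F(i)\,c\simeq\id$. Also $c\rho F(i)\simeq F(ri)\simeq\id$, so $c$ is invertible at $jE$ with inverse $\rho F(i)$.

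The canonical map $FW\oplus FE\to F(W\vee E)$ is a map under $FW$ which induces $\rho F(i)$ on cofibres, so it is an equivalence. As $W$ and $E$ were arbitrary, $F$ preserves finite coproducts.

\smallskip\noindent\textbf{step (ii)} \emph{The transformation $c$ is invertible everywhere.}

By step (i) we have equivalences of functors $H_W\simeq H_WQj\simeq F_Wj\simeq FQj\simeq F$. So both $F_W\simeq H_WQ$ and $FQ$ preserve finite coproducts, and hence so does $M=\cofib(c)\colon C_{W/}\to D$. For any object $a$ this gives
\[
Ma\simeq\cofib\bigl(MT\to M(a\sqcup T)\bigr).
\]
By notation~\ref{cofibre.not} the morphism $T\to a\sqcup T$ depends, up to equivalence, only on $Qa$. Since $a$ and $jQa$ have the same cofibre, we conclude from step (i) that $Ma\simeq MjQa\simeq0$.

\smallskip
Thus $F$ preserves cofibre sequences. A pushout square in $C$ induces an equivalence between the cofibres of its horizontal arrows, and so the same is true of its image under $F$. In a stable category such a square is a pushout.
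\end{proof}

\begin{cor}\label{automatic.cor}
If $X$ is locally right exact and $D$ is prestable then every map $f\colon X\to\Sb D$ is exact.
\end{cor}

\begin{proof}
Let $x$ be a vertex. The functor $F=f_x$ preserves zero objects by lemma~\ref{initial.lem}. An object of its domain is an edge $W\colon x\to y$. The map $f$ commutes with transition maps, and $q_{fW}$ is the cofibre functor of $D$, so corollary~\ref{constant.cor} gives
\[
F_W\simeq f_y\,q_W\simeq f_y\,G_WQ.
\]
Choose a fully faithful right exact functor from $D$ to a stable category. Lemma~\ref{automatic.lem} shows that its composite with $F$ is right exact. Fully faithful functors reflect colimits, so $F$ is right exact.
\end{proof}

\begin{eg}[failure for exact categories]
There is no such result for the Waldhausen construction of an abelian category, which is built from short exact sequences. Given a simplex $(a_{ij})$ of finite abelian groups, replace each $a_{ij}$ by the cyclic group $\mathbb{Z}/\#a_{ij}$. Replace $a_{ij}\to a_{ik}$ by multiplication by $\#a_{jk}$, and $a_{ik}\to a_{jk}$ by reduction. Sending isomorphisms of diagrams to identities, we obtain a simplicial endomorphism which carries $\mathbb{Z}/2\oplus\mathbb{Z}/2$ to $\mathbb{Z}/4$.
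\end{eg}

\subsection{The Space of All Simplicial Maps}

\begin{lemma}\label{fibre.lem}
Let $C\in\RexP$, let $t\in|\Sb C|$ and let $D$ be prestable. Then $F\mapsto(\Sb F)u_t$ is an equivalence $\Rex(C,D)\to\Map(\Sb(C,t),\Sb D)$.
\end{lemma}

\begin{proof}
Choose a vertex $x$ of the weakly contractible $X=\Sb(C,t)$. By corollary~\ref{automatic.cor} and theorem~\ref{exact.thm}, the map $f\mapsto f_x$ is an equivalence $\Map(X,\Sb D)\to\Rex(X_{x/},D)$. Its composite with the map of the statement is restriction along the equivalence $(u_t)_x\colon X_{x/}\to C$.
\end{proof}

\begin{thm}\label{maps.thm}
Let $C$ be a pointed category with finite colimits and let $D$ be prestable. Then there is an equivalence
\[
\Map\bigl(|\Sb C|,\Rex(C,D)\bigr)\;\xrightarrow{\ \simeq\ }\;\Map(\Sb C,\Sb D)
\]
which carries $\varphi$ to the composite
\[
\Sb C\longrightarrow|\Sb C|\times\Sb C\xrightarrow{\varphi\times\id}\Rex(C,D)\times\Sb C\longrightarrow\Sb D.
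\]
In particular, a simplicial map is induced by a right exact functor if and only if the corresponding $\varphi$ is homotopic to a constant map.
\end{thm}

\begin{proof}
By recollection~\ref{descent.rec}, the maps $u_t$ exhibit $\Sb C$ as the colimit of the $\Sb(C,t)$ over $t\in|\Sb C|$. As they form a cocone, the equivalences of lemma~\ref{fibre.lem} are natural in $t$. Passing to limits gives
\[
\Map\bigl(|\Sb C|,\Rex(C,D)\bigr)=\lim_t\Rex(C,D)\simeq\lim_t\Map(\Sb(C,t),\Sb D),
\]
and the right hand side is $\Map(\Sb C,\Sb D)$. The image of $\varphi$ is the map given by the family $(\Sb\varphi(t))u_t$, which is the stated composite.
\end{proof}

\begin{obs}[where the twisting is seen]
Each map $S_nC\to|\Sb C|$ factors up to homotopy through the contractible space $S_0C$. So in each separate degree the map associated with $\varphi$ is homotopic to the one induced by $F=\varphi(\ast)$, and it is an equivalence whenever $F$ is. The action of $K(C)$ on $F$ is recorded in the homotopies which make these maps commute with simplicial operators.
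\end{obs}

\begin{eg}[$\Sb$ is not full]
Let $C=D=\Perf(\mathbb{Q})$. Evaluation at $\mathbb{Q}$ identifies $\Rex(C,C)$ with the space of perfect complexes. So the simplicial endomorphisms of $\Sb C$ are the perfect complexes with an action of $K(\mathbb{Q})$.

The Euler characteristic gives a map $|\Sb C|\to S^1$ which is an isomorphism on fundamental groups. Compose it with the loop $\lambda\in\mathbb{Q}^\times$ at the identity functor. For $\lambda\neq1$ the result is non-trivial on $\pi_1$, so it defines an automorphism of $\Sb C$ which is induced by no exact functor.

Higher $K$-groups contribute as well. By Borel's theorem~\cite{Borel} we have $K_5(\mathbb{Q})\otimes\mathbb{Q}\cong\mathbb{Q}$, so the infinite loop space $|\Sb C|$ has a map to the Eilenberg--Mac~Lane space $K(\mathbb{Q},6)$ which is non-zero on $\pi_6$. That space is the universal cover of $B\Aut(\mathbb{Q}\oplus\mathbb{Q}[5])$. We obtain an endomorphism of $\Sb C$ which is induced by no exact functor, although its twisting is trivial on $K_0$.
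\end{eg}

The functor $S_n$ on stable categories is corepresented by the free stable category on the linear quiver with $n$ vertices. Since the category of small stable categories is cocomplete, $\Sb$ has a left adjoint $\Phi$, which glues these quiver categories along the simplices of a simplicial space.

\begin{cor}
For a stable category $C$, the stable category $\Phi(\Sb C)$ is the colimit of the constant diagram with value $C$ indexed by $BK(C)$.
\end{cor}

\begin{proof}
The equivalence of theorem~\ref{maps.thm} is natural in $D$, so these two stable categories corepresent the same functor.
\end{proof}

\section{The Classification of Verdier Spaces}\label{class.sec}

We turn to our second problem. We treat weakly contractible Verdier spaces first, and then obtain all others as families of these.

\subsection{Weakly Contractible Verdier Spaces}

\begin{lemma}\label{prestable.lem}
The slices of a Verdier space under its vertices are prestable.
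\end{lemma}

\begin{proof}
Let $C=X_{x/}$, which lies in $\RexP$ by lemma~\ref{verdier.rex.lem}, and let $W\in C$. Since $q_W$ is a right fibration, corollary~\ref{constant.cor} shows that $Q\colon C_{W/}\to C$ is one too. So the functor $C_{W/}\to C_{/\Sigma W}$ which sends $a$ to $Qa\to QT$ is an equivalence. Evaluating $U\to Q$ at the morphism $a\to T$ gives a square
\[
\xymatrix@=1.8em{Ua\ar[r]\ar[d]&Qa\ar[d]\\0\ar[r]&\Sigma W}
\]
which is a pushout by the pasting law. By notation~\ref{cofibre.not}, applying $\Map(E,-)$ to it yields the square
\[
\xymatrix@=1.8em{\Map(jE,a)\ar[r]^-{Q}\ar[d]&\Map(QjE,Qa)\ar[d]\\ \Map(jE,T)\ar[r]^-{Q}&\Map(QjE,QT).}
\]
This is a pullback because our equivalence is fully faithful. Hence the first square is also a pullback.

By essential surjectivity, every morphism into $\Sigma W$ occurs as the right hand side of such a square. Moreover, taking $a$ to be the identity of $W$ shows that $\Map(E,W)\to\Omega\Map(E,\Sigma W)\simeq\Map(\Sigma E,\Sigma W)$ is an equivalence. These are the two conditions of recollection~\ref{prestable.rec}.
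\end{proof}

\begin{lemma}\label{structure.lem}
Let $X$ be locally right exact and weakly contractible, let $x$ be a vertex and put $C=X_{x/}$. Then $X\simeq\Sb(C,t)$ for some $t\in|\Sb C|$.
\end{lemma}

\begin{proof}
Theorem~\ref{exact.thm} provides an exact map $u\colon X\to\Sb C$ with $u_x\simeq\id$. For a vertex $y$ and $D\in\RexP$ consider the maps
\[
\Rex(C,D)\longrightarrow\Ex(X,D)\longrightarrow\Rex(X_{y/},D)
\]
given by $F\mapsto(\Sb F)u$ and $f\mapsto f_y$. Their composite is restriction along $u_y$, and the second is an equivalence by theorem~\ref{exact.thm}. Taking $y=x$ shows that the first is an equivalence. So the composite is an equivalence for all $y$ and $D$, and every $u_y$ is an equivalence by Yoneda's lemma.

This says that the naturality squares of $u$ for first vertex operators are pullbacks. Equivalently, the functor $\el(\Sb C)\to\Spc$ which takes the fibres of $u$ inverts all morphisms $\tau\to\tau_0$. By the rotation lemma it inverts all morphisms, so $u$ is cartesian. Recollection~\ref{descent.rec} now gives $X\simeq\Sb C\times_{|\Sb C|}|X|$, and $|X|$ is contractible.
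\end{proof}

\begin{defn}[categories with a $K$-theory torsor]
Let $\Tors\to\Pst$ be the left fibration classified by $C\mapsto|\Sb C|$. Its objects are pairs $(C,t)$ of a prestable category and a $K(C)$-torsor. A morphism $(C,t)\to(D,s)$ is a right exact functor $F$ together with a path from $|\Sb F|(t)$ to $s$. The cospan $\Sb C\to|\Sb C|\leftarrow\{t\}$ is functorial in $(C,t)$, and hence so is its pullback $\Sb(C,t)$.
\end{defn}

\begin{thm}\label{class.thm}
The functor $\Tors\to\sS$ which carries $(C,t)$ to $\Sb(C,t)$ is fully faithful, and its essential image consists of the weakly contractible Verdier spaces. Furthermore, $\Sb(C,t)$ is a stable Verdier space if and only if $C$ is stable.
\end{thm}

\begin{proof}
The essential image is as stated by example~\ref{twisted.eg} and lemmas~\ref{verdier.rex.lem}, \ref{prestable.lem} and~\ref{structure.lem}.

To prove full faithfulness, put $X=\Sb(C,t)$ and consider the commutative square
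\[
\xymatrix@C=3em@R=1.8em{\Rex(C,D)\ar[r]\ar[d]_{F\mapsto|\Sb F|(t)}&\Map(X,\Sb D)\ar[d]\\ |\Sb D|\ar[r]&\Map(X,|\Sb D|).}
\]
Its upper map is an equivalence by lemma~\ref{fibre.lem}, and its lower map is an equivalence because $X$ is weakly contractible. So it induces an equivalence between the vertical fibres over any $s\in|\Sb D|$. That equivalence is the action $\Map((C,t),(D,s))\to\Map(X,\Sb(D,s))$ of our functor on mapping spaces.

Finally, $u_t$ is cartesian and surjective on components in each degree, so $\Sb(C,t)$ satisfies the stability axiom if and only if $\Sb C$ does. For $\Sb C$ that axiom says that every object of $C$ is a suspension. For a prestable category this is equivalent to stability.
\end{proof}

\begin{cor}[$K$-theory as a space of vertices]\label{pointed.cor}
The functor $C\mapsto\tS C$ is an equivalence from prestable categories to pointed, weakly contractible Verdier spaces and all pointed simplicial maps. It restricts to an equivalence between the stable objects on either side. Its inverse carries $(X,x)$ to $X_{x/}$, and there is a natural equivalence $X_0\simeq K(X_{x/})$.
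\end{cor}

\begin{proof}
By theorem~\ref{class.thm}, the category of such pointed Verdier spaces is the left fibration over $\Tors$ whose fibre at $(C,t)$ is the space of vertices of $\Sb(C,t)$. This is the space of paths from $\ast$ to $t$. Composing with $\Tors\to\Pst$ gives a left fibration whose fibre at $C$ is the space of paths in $|\Sb C|$ starting at $\ast$. These fibres are contractible, so that fibration is an equivalence, and $C\mapsto\tS C$ is a section of it. The slice of $\tS C$ under its base point is naturally $C$, and its space of vertices is $K(C)$.
\end{proof}

\begin{cor}\label{aut.cor}
For prestable $C$, the automorphism group of the unpointed simplicial space $\tS C$ is the semidirect product $K(C)\rtimes\Aut(C)$. More precisely, $B\Aut(\tS C)\simeq|\Sb C|_{h\Aut(C)}$.
\end{cor}

\begin{proof}
The right hand side is the component of $(C,\ast)$ in the space of objects of $\Tors$.
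\end{proof}

\subsection{Families and Twisted Forms}

\begin{thm}\label{family.thm}
Let $B$ be a space. The full subcategory of $\sS_{/B}$ on the Verdier spaces $X$ for which $|X|\to B$ is an equivalence is equivalent to $\Fun(B,\Tors)$. The family $(C_b,t_b)_{b\in B}$ corresponds to
\[
X=\colim_{b\in B}\Sb(C_b,t_b).
\]
If Verdier spaces $X$ and $Y$ are classified by $\xi\colon|X|\to\Tors$ and $\eta\colon|Y|\to\Tors$, then the fibre of $\Map(X,Y)\to\Map(|X|,|Y|)$ over $h$ is the space of natural transformations $\xi\to\eta h$.
\end{thm}

\begin{proof}
We use the equivalence $\sS_{/B}\simeq\Fun(B,\sS)$ of recollection~\ref{descent.rec}. The map $|X|\to B$ is an equivalence if and only if all fibres of $X\to B$ are weakly contractible. The maps from these fibres to $X$ are cartesian, and every vertex of $X$ lifts to some fibre. By recollection~\ref{segal.rec}, being a Verdier space is a condition on the slices under and over vertices. So $X$ is a Verdier space if and only if all of its fibres are, and theorem~\ref{class.thm} gives the first claim.

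For the second, a map $X\to Y$ lying over $h$ is the same as a map $X\to|X|\times_{|Y|}Y$ over $|X|$. The target of the latter is classified by $\eta h$.
\end{proof}

\begin{obs}[forms with a single vertex]
Suppose that $X$ is a Verdier space with $X_0$ contractible, and let $C$ be its slice under the vertex. Then $|X|$ is connected, so it is $BG$ for a group $G$ in spaces. By theorem~\ref{family.thm} and corollary~\ref{aut.cor} we have $X\simeq(\tS C)_{hG}$ for a homomorphism $G\to K(C)\rtimes\Aut(C)$. Conversely, any such homomorphism defines a Verdier space with space of vertices $K(C)_{hG}$. So the forms with a single vertex are those for which $G$ acts simply transitively on $K(C)$. The translation action of $K(C)$ on itself recovers $\Sb C$.

For discrete groups, simply transitive affine actions on an abelian group are the bijective $1$-cocycles studied by Etingof, Schedler and Soloviev~\cite{ESS}. The group in the next example is a familiar one from that theory.
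\end{obs}

\begin{eg}[a non-trivial form]\label{klein.eg}
Let $k$ be a field, let $C=\Perf(k)\times\Perf(k)$ and let $\mathbb{Z}/2$ act by exchanging the factors. The homotopy orbits $Z=(\Sb C)_{h\mathbb{Z}/2}$ form a Verdier space with $Z_0=B\mathbb{Z}/2$ and $\pi_1|Z|=\mathbb{Z}^2\rtimes\mathbb{Z}/2$. Let $B\to|Z|$ be the double cover classified by the homomorphism
\[
\psi(a,b;g)=a+b+g\pmod 2,
\]
and put $X=Z\times_{|Z|}B$. This cover is non-trivial over $Z_0$, so $X_0$ is contractible. Both $X\to Z$ and $\Sb C\to Z$ are cartesian. Therefore $X$ is a Verdier space whose slices under and over its vertex are equivalent to those of $\Sb C$. In particular $X_n\simeq S_nC$ for every $n$.

On the other hand $\pi_1|X|=\ker\psi$. This group contains $\gamma=(1,0;1)$ and $\delta=(0,1;1)$, for which $\gamma\delta=(2,0;0)$ and $\delta\gamma=(0,2;0)$. The realisation of the Waldhausen construction of any Waldhausen category has the abelian group $K_0$ as its fundamental group. So $X$ is not of that form.
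\end{eg}

\section{Appendix A - Some Results on \texorpdfstring{$\infty$}{infinity}-Categories}

We collect here the standard facts used above.

\begin{recall}[categories of elements]\label{elements.rec}
For $X\in\sS$, let $\el X\to\Delta\op$ be the left fibration classified by $X$. Taking fibres is an equivalence $\sS_{/X}\simeq\Fun(\el X,\Spc)$. The cartesian maps $Y\to X$ correspond to the functors which invert all morphisms. The colimit of the functor corresponding to any $Y\to X$ is $|Y|$, and in particular $|\el X|\simeq|X|$ \cite[corollary~3.3.4.6]{HTT}.

A diagram of equivalences indexed by a weakly contractible category is equivalent to a constant diagram, and each projection from its limit is an equivalence. A split augmented simplicial object is a colimit diagram \cite[lemma~6.1.3.16]{HTT}.
\end{recall}

\begin{recall}[descent]\label{descent.rec}
We use the following consequences of descent in the category of spaces \cite[section~6.1.3]{HTT}. If $X\to B\leftarrow B'$ is a cospan in which $B$ and $B'$ are spaces, then $|X\times_BB'|\simeq|X|\times_BB'$. If $Y\to X$ is cartesian, then $Y\simeq X\times_{|X|}|Y|$. For each space $B$, taking fibres is an equivalence $\sS_{/B}\simeq\Fun(B,\sS)$, whose inverse takes colimits.
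\end{recall}

\begin{recall}[prestable categories]\label{prestable.rec}
A pointed category with finite colimits is \emph{prestable} if its suspension functor is fully faithful, and every morphism $Y\to\Sigma W$ has a fibre whose defining square is also a pushout \cite[definition~C.1.2.1]{SAG}. Equivalently, it is a full subcategory of a stable category which is closed under finite colimits and extensions \cite[corollary~C.1.2.3]{SAG}. A pointed category with finite colimits is stable if and only if its suspension functor is an equivalence \cite[corollary~1.4.2.27]{HA}. Between stable categories, the right exact functors are the exact ones.
\end{recall}

\begin{lemma}[the pointed reflection of an undercategory]\label{reflection.lem}
For $C,D\in\RexP$ and $W\in C$, restriction along $Q$ is an equivalence $\Rex(C,D)\to\Rex(C_{W/},D)$.
\end{lemma}

\begin{proof}
The functor $j$ is right exact and $Qj\simeq\id$. It remains to show that $F\simeq FjQ$, naturally in the right exact functor $F\colon C_{W/}\to D$. Since $F$ preserves coproducts, we have
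\[
Fa\simeq\cofib\bigl(FT\to F(a\sqcup T)\bigr)
\]
naturally in $F$ and $a$. By notation~\ref{cofibre.not}, the functor $a\mapsto(T\to a\sqcup T)$ is identified with $Q$. Since $QjQ\simeq Q$, the right hand side is unchanged, naturally in both variables, when $a$ is replaced by $jQa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} A.~A. Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BOORS1} J.~E. Bergner, A.~M. Osorno, V.~Ozornova, M.~Rovelli and C.~I. Scheimbauer, \emph{$2$-Segal objects and the Waldhausen construction}, Algebr. Geom. Topol. \textbf{21} (2021), 1267--1326.

\bibitem{BOORS2} J.~E. Bergner, A.~M. Osorno, V.~Ozornova, M.~Rovelli and C.~I. Scheimbauer, \emph{Comparison of Waldhausen constructions}, Ann. K-Theory \textbf{6} (2021), 97--136.

\bibitem{Borel} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

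\bibitem{CMS} I.~Contreras, R.~A. Mehta and W.~H. Stern, \emph{Frobenius and commutative pseudomonoids in the bicategory of spans}, arXiv:2311.15342.

\bibitem{DK} T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Math., vol. 2244, Springer, 2019.

\bibitem{ESS} P.~Etingof, T.~Schedler and A.~Soloviev, \emph{Set-theoretical solutions to the quantum Yang--Baxter equation}, Duke Math. J. \textbf{100} (1999), 169--209.

\bibitem{FGKPW} M.~Feller, R.~Garner, J.~Kock, M.~U. Proulx and M.~Weber, \emph{Every $2$-Segal space is unital}, Commun. Contemp. Math. \textbf{23} (2021).

\bibitem{GKT} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion I: basic theory}, Adv. Math. \textbf{331} (2018), 952--1015.

\bibitem{Illusie} L.~Illusie, \emph{Complexe cotangent et d\'eformations II}, Lecture Notes in Math., vol. 283, Springer, 1972.

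\bibitem{Lachman} D.~Lachman, \emph{Stability theorems for $\varepsilon$-simplicial sets}, arXiv:2611.18195.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies, vol. 170, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, manuscript, 2017.

\bibitem{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, manuscript, 2018.

\bibitem{Verdier} J.-L. Verdier, \emph{Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes}, Ast\'erisque \textbf{239} (1996).

\bibitem{Waldhausen} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Algebraic and geometric topology, Lecture Notes in Math., vol. 1126, Springer, 1985, pp.~318--419.

\end{thebibliography}

\end{document}
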